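# Leading-jet correlations at and beyond the NLO kinematical boundary in the collinear and $k_t$-factorization approaches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the correlations of the two leading jets where the $2\to3$ contribution is cut off by kinematics. At the boundary, which includes the point $\phi_-=2\pi/3$, the fully differential $O(\alpha_s^4)$ cross section diverges on both sides. We obtain all divergent terms, for every subprocess and with full colour, and sum the two leading towers of logarithms to all orders. The summed cross section is continuous. On the boundary it equals one half of the $2\to3$ cross section, with a calculable correction of order $\sqrt{\alpha_s}$. We also impose the leading-jet condition on every emission in leading-logarithmic $k_t$-factorization. Far beyond the boundary the cross section then falls as $\exp[-u\ln u+\dots]$, where $u$ is the dijet imbalance in units of the second jet's transverse momentum. Standard BFKL distributions give at most a power suppression there.

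## I. INTRODUCTION

Correlations between the two hardest jets of an event probe QCD radiation and serve as a reference for nuclear collisions. Szczurek, Rybarska and Ślipek [1] compared two descriptions of them: $2\to2$ scattering with unintegrated gluon distributions (UGDFs), and collinear $2\to3$ scattering. They called the latter NLO, and we keep this name. They found that the NLO cross section for leading jets vanishes for relative azimuth $\phi_-<2\pi/3$ and for $p_{1,t}>2p_{2,t}$. They proposed to describe these forbidden regions by $k_t$-factorization and left the collinear calculation open.

On the collinear side, three-jet production is known numerically to $O(\alpha_s^4)$ [2] and $O(\alpha_s^5)$ [3], and four-jet production to $O(\alpha_s^5)$ [4]. Wobisch and Rabbertz [5] studied $\phi_-<2\pi/3$ at fixed order. They treated the two sides of $2\pi/3$ separately and saw the scale dependence grow towards this point. Chen et al. [6] showed that $p_{1,t}\le(n-1)p_{2,t}$ for $n$ partons. Analytic resummations deal with nearly back-to-back jets [7,8].

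On the $k_t$-factorization side, Nefedov, Saleev and Shipilova [9] stressed that partons emitted in the evolution must be softer than the leading jets. They modelled this by cutting the total transverse momentum of each incoming parton. Multijet merging treats such emissions by Monte Carlo methods [10].

Catani and Webber [11] showed that a step inside the physical region produces divergences in higher orders, a "Sudakov shoulder". Shoulders have been resummed for $e^+e^-$ event shapes [11,12]. To our knowledge the shoulder of leading-jet correlations has not been calculated, nor has the all-order behaviour far beyond it.

Here we derive both. The main results are Eqs. (3.1), (3.5) and (3.11).

## II. FORMALISM

### A. Kinematics of leading jets

Jets are defined by the anti-$k_t$ algorithm [13] with radius $R$ and four-momentum recombination. They are ranked over all rapidities, as recommended in Ref. [5]. We drop the subscript $t$ on transverse momenta and write

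$$
p\equiv p_2\le p_1,\qquad \vec Q=\vec p_1+\vec p_2,\qquad \Delta=Q-p,\qquad u=Q/p. \tag{2.1}
$$

With $n$ final partons, at most $n-2$ jets, each softer than $p$, must balance $\vec Q$. Hence

$$
u\le n-2 . \tag{2.2}
$$

This is the vector form of the bound in Ref. [6]. For $n=3$ it reads $p_1\le-2p\cos\phi_-$, which implies both restrictions of Ref. [1]. The complete NLO-forbidden region is therefore $\Delta>0$.

Let $\hat n=-\vec Q/Q$ and $t=n-2-u\ll1$. Write the components of the recoiling jets along and across $\hat n$ as $p(1-e_i)$ and $p\theta_i$. To leading order in $t$ the constraints are

$$
e_i>\theta_i^2/2,\qquad \sum e_i=t,\qquad \sum\theta_i=0 .
$$

The allowed volume scales as $t^{3(n-3)/2}$. The matrix element is bounded, because all jets are hard and resolved. Only the first boundary, $u=1$, is therefore a step.

### B. $2\to3$ and $2\to4$ contributions in the collinear approach

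For a subprocess $ab\to123$, the tree-level cross section without ordering of the third jet is [1]

$$
\mathcal B=\frac{p_1p_2}{64\pi^4\hat s^2}\,x_af_a(x_a,p^2)\,x_bf_b(x_b,p^2)\,\overline{|\mathcal M_{2\to3}|^2}. \tag{2.3}
$$

We write the leading-jet cross section as

$$
\frac{d\sigma}{dp_1dp_2\,d\phi_-\,dy_1dy_2dy_3}=\sum_{\rm subprocesses}\mathcal B\,H(\Delta), \tag{2.4}
$$

where $y_3$ is the rapidity of the third hardest jet. At lowest order $H=\theta(-\Delta)$. From now on all azimuths $\varphi$ are measured from $\hat n$.

Add a fourth parton with transverse momentum $\vec k$ outside the three jets, keeping $\vec p_1$ and $\vec p_2$ fixed. Then $\vec p_3=Q\hat n-\vec k$, and the condition $p_3<p$ becomes

$$
k\cos\varphi>\Delta+O(k^2/p). \tag{2.5}
$$

The jet radius removes the final-state collinear singularities. Logarithms of $\Delta$ can thus come only from $k\to0$, where the tree-level soft and collinear limits apply [14]. We separate the two limits at a large rapidity $|y|=Y$.

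For $|y|<Y$ only a soft gluon gives a $1/k^2$ singularity:

$$
d\sigma=\mathcal B\,\frac{\alpha_s}{\pi^2}\frac{d^2k}{k^2}\,dy\sum_{i<j}c_{ij}w_{ij},\qquad
w_{ij}=\frac{k^2}{2}\frac{P_i\cdot P_j}{(P_i\cdot P_4)(P_j\cdot P_4)} . \tag{2.6}
$$

Here $P_i$ are four-momenta and $i,j\in\{a,b,1,2,3\}$. The coefficients $c_{ij}=-\langle\mathbf T_i\cdot\mathbf T_j\rangle$ are the colour correlations in the $2\to3$ amplitude. Colour conservation gives $\sum_{j\ne i}c_{ij}=C_i$, with $C_i=C_F$ or $C_A$.

For $y>Y$ the parton is collinear to beam $a$. The factor multiplying $\mathcal B$ is

$$
\frac{\alpha_s}{2\pi^2}\frac{d^2k}{k^2}\sum_{a'}\int\frac{dz}{z}\,\hat P_{aa'}(z)\,\frac{f_{a'}(x_a/z)}{f_a(x_a)}\;\theta\!\left(\frac{1-z}{z}-\frac{k}{m_a}\right),
\qquad m_a=x_a\sqrt s\,e^{-Y}.
$$

The unregularized kernel behaves as $\hat P_{aa}\to2C_a/(1-z)$. For $k\to0$ this factor therefore becomes

$$
\frac{\alpha_s}{\pi^2}\frac{d^2k}{k^2}\left[C_a\ln\frac{m_a}{k}+\kappa_a\right],\qquad
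\kappa_a=\frac12\left[\frac{(P\otimes f)_a}{f_a}-\gamma_a\right]. \tag{2.7}
$$

Here $P$ is the regularized DGLAP kernel, $\gamma_q=3C_F/2$, $\gamma_g=\beta_0/2$ and $\beta_0=(11C_A-2n_f)/3$. Beam $b$ is treated in the same way. Gluon spin correlations add a pure second harmonic in $\varphi$. It integrates to zero over any half-circle, so we omit it.

Up to terms integrable at $k=0$, the three rapidity regions add up to $\mathcal B\,W(\vec k)\,d^2k$, where

$$
W(\vec k)=\frac{\alpha_s}{\pi^2k^2}\left[C\ln\frac pk+g(\varphi)\right],\qquad C=C_a+C_b, \tag{2.8}
$$

$$
g(\varphi)=\lim_{Y\to\infty}\left\{\int_{-Y}^{Y}dy\,\Theta_{\rm out}\sum_{i<j}c_{ij}w_{ij}+\sum_{i=a,b}\left[C_i\ln\frac{m_i}{p}+\kappa_i\right]\right\}. \tag{2.9}
$$

The function $\Theta_{\rm out}$ removes the three jet cones. The limit exists because $\sum c_{ij}w_{ij}\to C_{a,b}$ as $y\to\pm\infty$. We need only two moments of $g$:

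$$
G_+=\int\frac{d\varphi}{2\pi}\,g(\varphi),\qquad
G_-=\int\frac{d\varphi}{2\pi}\,{\rm sgn}(\cos\varphi)\,g(\varphi). \tag{2.10}
$$

### C. Multiple emissions

Let

$$
L=\ln\frac{p}{2|\Delta|},\qquad a_s=\frac{\alpha_s(p)}{\pi}.
$$

We shall sum the terms $a_s^nL^{2n}$ and $a_s^nL^{2n-1}$.

Radiation inside a jet does not change the balance of jet momenta, so it cancels against virtual corrections. For radiation outside the jets, Eq. (2.5) becomes

$$
\sum_ik_i\cos\varphi_i>\Delta .
$$

In the two leading towers all these emissions, except at most one, are soft and collinear to a beam. We use the standard consequence of colour coherence that they are then independent, with coupling $\alpha_s(k_i)$ [15].

Without the leading-jet condition the cross section is $\mathcal B[1+O(\alpha_s)]$ and contains no logarithm of $\Delta$. This fixes the virtual terms. The characteristic function of the projected recoil is therefore

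$$
\chi(\xi)=\exp\int_{k<p}d^2k\,W(\vec k)\left(e^{i\xi k\cos\varphi}-1\right), \tag{2.11}
$$

and

$$
H(\Delta)=\frac12+\frac1\pi\int_0^\infty\frac{d\xi}{\xi}\,{\rm Im}\left[e^{-i\xi\Delta}\chi(\xi)\right]. \tag{2.12}
$$

One-dimensional transforms of this kind were used for back-to-back jets in Ref. [7].

### D. Unintegrated gluon distributions with the leading-jet condition

A standard UGDF is inclusive over the partons emitted in its evolution. In the leading-logarithmic (LL) BFKL approximation [16] these gluons are far apart in rapidity, so each forms its own jet. The leading-jet condition is then exactly $q<p$ for every real emission, and the virtual term is unchanged.

In units $p=1$, the evolution equation is $\partial_\tau\mathcal F=K\mathcal F$, with

$$
(K\mathcal F)(\vec k)=\int\frac{d^2q}{\pi q^2}\left[\theta(1-q)\,\mathcal F(\vec k-\vec q)-\theta(k-q)\,\mathcal F(\vec k)\right]. \tag{2.13}
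$$

Here $\tau$ is rapidity multiplied by $\alpha_sN_c/\pi$, at fixed coupling. Such a restricted kernel is familiar from unresolved emissions and jet vetoes [17]. We need its solution for $k$ far above the veto scale.

In multi-Regge kinematics the cross section is

$$
\frac{d\sigma}{dy_1dy_2\,d^2p_1d^2p_2}\propto\frac{\alpha_s^2\,N}{p_1^2p_2^2},\qquad
N=\int d^2k\,d^2k'\,\mathcal F_{\tau_a}(\vec k)\,U_{\tau_m}(\vec k',\vec k-\vec p_1)\,\mathcal F_{\tau_b}(\vec p_2-\vec k'), \tag{2.14}
$$

where $U_\tau=e^{\tau K}$ and $\mathcal F_\tau=U_\tau\mathcal F_0$. The intervals $\tau_a$ and $\tau_b$ lie between the hadrons and the jets, and $\tau_m$ lies between the jets. Below, $\tau$ denotes their sum. For $\tau_m=0$, $N$ reduces to a convolution of two UGDFs, as in Ref. [1].

We allow any nonzero, nonnegative, square-integrable input $\mathcal F_0$ that vanishes for $k>k_0$.

## III. RESULTS

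Let us begin with order $\alpha_s^4$. For $\Delta>0$ only tree-level four-jet events contribute, and we integrate Eq. (2.8) over the region (2.5). The $O(k^2/p)$ term and the shape of the region at $k\sim p$ give finite contributions. What remains is

$$
\frac{\alpha_s}{\pi^2}\int_{-\pi/2}^{\pi/2}d\varphi\left[\frac C2\ln^2\frac{p\cos\varphi}{\Delta}+g(\varphi)\ln\frac{p\cos\varphi}{\Delta}\right]
=a_s\left[\frac C2L^2+(G_++G_-)L+O(1)\right].
$$

We used the fact that the mean of $\ln\cos\varphi$ is $-\ln2$.

For $\Delta<0$ we start from the cross section without the condition $p_3<p$, which is finite at $\Delta=0$. We then subtract the events with $p_3>p$. These are again tree-level four-jet events, now with $k\cos\varphi<-|\Delta|$. They give the same integral with $G_-\to-G_-$. Together,

$$
\boxed{H=\theta(-\Delta)+a_s\left[{\rm sgn}(\Delta)\left(\frac C2L^2+G_+L\right)+G_-L+O(1)\right]} \tag{3.1}
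$$

The fixed-order cross section tends to $+\infty$ on the forbidden side and to $-\infty$ on the allowed side. The singularities are integrable, so binned calculations remain finite.

With the definitions (2.9) and (2.10), Eq. (3.1) holds for any $R$ and with full colour. For small $R$ the integrals can be done in closed form (Appendix A). Let $s_{ij}=2P_i\cdot P_j$, $y_{ij}=y_i-y_j$ and $\eta_j={\rm sgn}\cos\varphi_j$. Up to $O(R^2)$,

$$
G_+=\sum_{i<j}c_{ij}\ln\frac{s_{ij}}{p^2}+\sum_{j=1}^3C_j\ln\frac{p}{Rp_j}+\kappa_a+\kappa_b, \tag{3.2}
$$

$$
G_-=\sum_{j=1}^3\eta_jC_j\ln\frac{2|\cos\varphi_j|}{R}
+\sum_{1\le i<j\le3}c_{ij}\,\frac{\eta_i+\eta_j}{2}\,\ln\frac{\cosh y_{ij}-\cos(\varphi_i-\varphi_j)}{\cosh y_{ij}+\cos(\varphi_i+\varphi_j)} . \tag{3.3}
$$

On the boundary, $\varphi_3=0$, $\varphi_1=\phi_-$ and $\varphi_2=2\phi_-$. The closed forms require disjoint cones that stay away from the lines $\cos\varphi=0$. Otherwise, for example near $\phi_-=3\pi/4$, one must use Eq. (2.10).

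At the symmetric point $\phi_-=2\pi/3$,

$$
G_-=C_3\ln\frac2R-(C_1+C_2)\ln\frac1R+c_{12}\ln\frac{\cosh y_{12}+1}{\cosh y_{12}+1/2}. \tag{3.4}
$$

The moment $G_+$ has the structure known from dijet resummation [8]. The moment $G_-$ arises because soft radiation is enhanced near the jets, an anisotropy studied for other observables in Ref. [18].

Let us turn to the all-order sum. Evaluating Eq. (2.12) in Appendix B, we find

$$
\boxed{H(\Delta)=\frac12\left[1-{\rm sgn}(\Delta)\,e^{-S(L)}\right]+a_sG_-\int_0^Ld\ell\;e^{-S(\ell)}} \tag{3.5}
$$

with

$$
S(\ell)=a_s\left(C\ell^2+2G_+\ell\right)+\frac13a_s^2\beta_0C\ell^3 . \tag{3.6}
$$

The omitted terms are $a_s^nL^m$ with $m\le2n-2$. At first order Eq. (3.5) reproduces Eq. (3.1). At second order, for $\Delta>0$, it gives

$$
a_s^2\left[-\frac{C^2}{4}L^4+C\left(\frac{\beta_0}{6}-G_+-\frac{G_-}{3}\right)L^3+O(L^2)\right]. \tag{3.7}
$$

This prediction can be tested with the calculations of Refs. [3,4].

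Every order of the expansion beyond the lowest diverges at $\Delta=0$, but the sum is continuous. The integral in Eq. (3.5) is dominated by $\ell\sim a_s^{-1/2}$, where $S=a_sC\ell^2+O(\sqrt{a_s})$. The Gaussian integral then gives

$$
H(0)=\frac12\left[1+G_-\sqrt{\frac{\alpha_s}{C_a+C_b}}\,\right]+O(\alpha_s). \tag{3.8}
$$

The leading value $1/2$ is the same for all subprocesses, rapidities and jet radii. Half-integer powers of $\alpha_s$ are known from other observables controlled by a Sudakov factor [19]. Eq. (3.8) is asymptotic, and at realistic couplings one should keep the full $S$ in Eq. (3.5).

Next we consider the azimuthal distribution $F(\phi_-)$, obtained by integrating Eq. (2.4) over $p_1>p$. Put $\epsilon=\phi_--2\pi/3$ and change the integration variable from $p_1$ to $\Delta$. The lower limit is

$$
p\,[2\cos(\phi_-/2)-1]\simeq-\frac{\sqrt3}{2}\,p\,\epsilon ,
$$

and there $\partial p_1/\partial\Delta\simeq2$.

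When we differentiate with respect to $\phi_-$, only this limit produces singular terms. The derivative of the integrand at fixed $\Delta$ contains integrable logarithms, and its lowest-order part is confined to an interval of length $O(\epsilon)$. Thus

$$
\frac{dF}{d\phi_-}=\sqrt3\,p\sum_{\rm subprocesses}\mathcal B\left[H\!\left(-\frac{\sqrt3}{2}p\,\epsilon\right)+O(\epsilon)+O(\alpha_s)\right]. \tag{3.9}
$$

At $O(\alpha_s^4)$ the slope tends to $+\infty$ just below $2\pi/3$ and to $-\infty$ just above it. The fixed-order distribution therefore has a spurious cusp-shaped maximum. After resummation the slope is continuous, and at $2\pi/3$ it equals half the NLO slope at leading order.

The logarithms matter at resolvable angles. For incoming gluons, $\alpha_s=0.15$ and $|\epsilon|=0.1$, the double logarithm alone is $a_sCL^2\approx0.9$.

Finally we go deep into the forbidden region, using Eq. (2.14). Define

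$$
\psi(\lambda)=2\int_0^1\frac{dq}{q}\left[I_0(\lambda q)-1\right],\qquad
\Omega(u)=\max_{\lambda\ge0}\left[\lambda u-\tau\psi(\lambda)\right],
$$

where $I_0$ is the modified Bessel function. In Appendix C we show that, for every $u>2k_0$,

$$
N\le\|\mathcal F_0\|^2\exp\left[4\tau\ln2-\Omega(u-2k_0)\right], \tag{3.10}
$$

with the norm of $L^2(d^2k)$.

The exponent is asymptotically exact. Let $T(u)$ be the cross section (2.14) integrated over $\vec p_1$ with $Q>u$, at fixed $\vec p_2$, rapidities and $k_0$. We show that $\ln T=-\Omega(u)+O(\sqrt u\ln u)$, which means

$$
\boxed{\ln T(u)=-u\left[\ln\frac u\tau+\frac32\ln\ln u+\frac12\ln\frac\pi2-1+o(1)\right]} \tag{3.11}
$$

as $u\to\infty$. None of the displayed terms depends on the input distribution.

Without the veto, the same formula gives $T(u)\ge{\rm const}\cdot u^{-2-2\tau}$ (Appendix C). Standard BFKL distributions therefore overestimate the leading-jet cross section by a factor that grows faster than any exponential of $u$.

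The prescription of Ref. [9] errs in the other direction. It restricts both incoming transverse momenta to values below $p$, and so gives zero for $u>2$. In Eq. (2.14), the term with $m$ emissions extends to $u=m$, up to the intrinsic width $2k_0$. This agrees order by order with the exact bound (2.2).

## IV. DISCUSSION AND CONCLUSIONS

Ref. [1] established where the NLO cross section for leading jets vanishes. We have obtained the cross section that replaces this zero, both near the boundary and far from it.

Near the boundary no fixed order is adequate. Eq. (3.5) joins the three-jet and four-jet regions and needs only tree-level $2\to3$ input. Smearing the $2\to3$ process with azimuthally symmetric UGDFs would make $\chi$ real. It would therefore miss $G_-$ and the $\sqrt{\alpha_s}$ term.

Far from the boundary, the proposal of Ref. [1] needs an amendment. The tail obtained with inclusive BFKL distributions comes almost entirely from events in which the selected jets are not the two leading ones. The UGDF must carry the veto scale. For the Kwieciński distributions used in Ref. [1], the emitted momenta are bounded by the evolution scale $\mu$. The veto is then respected if $\mu\le p$ in each event.

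The three results rest on different assumptions.

- Eq. (3.1) follows from the tree-level soft and collinear limits of QCD.
- Eq. (3.5) also uses the standard independent-emission approximation. Non-global logarithms [20], colour-matrix exponentiation and the known coherence-violating terms [21] lie beyond the two towers summed. We do not claim a factorization theorem for them.
- Eqs. (3.10) and (3.11) are exact within the fixed-coupling LL approximation, with that limit taken before $u\to\infty$. Energy conservation and jet clustering will modify them at finite energy, particularly at RHIC.

A comparison with data requires matching to fixed order and hadronization corrections. We have not carried these out.

## V. APPENDICES

### A. Dipole integrals

We use the conformal invariance of soft emission, as in Ref. [22]. Let $z=e^{-y+i\varphi}$, so that beam $a$ is at $z=0$ and beam $b$ is at infinity. With $z_{ij}=z_i-z_j$,

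$$
w_{ij}\,dy\,d\varphi=\frac{|z_{ij}|^2\,d^2z}{|z-z_i|^2|z-z_j|^2}=\frac{d^2\zeta}{|\zeta|^2},\qquad
\zeta=\frac{z-z_i}{z-z_j}. \tag{5.1}
$$

Up to $O(R^2)$ in the integrals, cone $j$ is the disc $|z-z_j|<R|z_j|$, and cones not belonging to the dipole can be ignored. For two jets the allowed region is

$$
\frac{R|z_i|}{|z_{ij}|}<|\zeta|<\frac{|z_{ij}|}{R|z_j|}.
$$

The full integral is thus

$$
E_{ij}=2\pi\ln\frac{|z_{ij}|^2}{R^2|z_iz_j|}=2\pi\ln\frac{s_{ij}}{m_im_j},\qquad m_j=Rp_j . \tag{5.2}
$$

For the beams the cut is $e^{-Y}<|z|<e^{Y}$. It gives

$$
E_{ab}=4\pi Y,\qquad E_{aj}=2\pi(Y-y_j-\ln R),\qquad E_{bj}=2\pi(Y+y_j-\ln R).
$$

These also equal $2\pi\ln(s_{ij}/m_im_j)$, with the $m_{a,b}$ of Sec. II B. Inserting them in Eq. (2.9) and using colour conservation gives Eq. (3.2).

For $G_-$ we need the integrals $D_{ij}$ with weight ${\rm sgn}({\rm Re}\,z)$. Take first two jets, and put $X_j={\rm Re}\,z_j$. The line ${\rm Re}\,z=0$ maps to the circle

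$$
X_j|\zeta|^2-{\rm Re}\left[\bar\zeta(z_i+\bar z_j)\right]+X_i=0 .
$$

Its centre is $\zeta_0=(z_i+\bar z_j)/2X_j$, and its radius $\rho$ obeys $|\zeta_0|^2-\rho^2=X_i/X_j$. Its interior is the image of the half-plane that does not contain jet $j$. If $A$ is the integral over the interior, then $D_{ij}=\eta_j(E_{ij}-2A)$.

If $\eta_i=\eta_j$, the origin lies outside the circle. The mean of $|\zeta|^{-2}$ at distance $r$ from $\zeta_0$ is $1/(|\zeta_0|^2-r^2)$. Hence

$$
A=\pi\ln\frac{|\zeta_0|^2}{|\zeta_0|^2-\rho^2}=\pi\ln\frac{|z_i+\bar z_j|^2}{4X_iX_j}.
$$

If $\eta_i=-\eta_j$, the origin lies inside. Its distances to the circle in two opposite directions have product $\rho^2-|\zeta_0|^2$. Integrating in polar coordinates outside cone $i$ gives

$$
A=\pi\ln\left(\left|\frac{X_i}{X_j}\right|\frac{|z_{ij}|^2}{R^2|z_i|^2}\right).
$$

Both cases are summarized by

$$
\frac{D_{ij}}{2\pi}=\eta_i\ln\frac{2|\cos\varphi_i|}{R}+\eta_j\ln\frac{2|\cos\varphi_j|}{R}+\frac{\eta_i+\eta_j}{2}\ln\frac{|z_{ij}|^2}{|z_i+\bar z_j|^2}. \tag{5.3}
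$$

For the dipole $bj$ the measure is $d^2z/|z-z_j|^2$. As $Y\to\infty$, the two regions outside the strip $|{\rm Re}\,z-X_j|<|X_j|$ cancel by reflection. The strip gives

$$
D_{bj}=\eta_j\int_0^{2\pi}d\vartheta\,\ln\frac{|X_j|}{R|z_j||\cos\vartheta|}=2\pi\eta_j\ln\frac{2|\cos\varphi_j|}{R}. \tag{5.4}
$$

Reflection in rapidity gives $D_{aj}=D_{bj}$. Also $D_{ab}=0$, since $w_{ab}=1$. The sum $\sum_{i<j}c_{ij}D_{ij}/2\pi$ is Eq. (3.3).

### B. Fourier inversion

Take $\xi p\gg1$ in Eq. (2.11). In the real part of the exponent we may replace

$$
\cos(\xi k\cos\varphi)-1\;\to\;-\theta\left(\xi k|\cos\varphi|-e^{-\gamma_E}\right).
$$

The error has two fewer logarithms than the leading term at each order.

In the imaginary part the term $C\ln(p/k)$ drops out by symmetry. The rest follows from

$$
\int_0^\infty\frac{dk}{k}\sin(\xi k\cos\varphi)=\frac\pi2\,{\rm sgn}\cos\varphi .
$$

With $\ell=\ln(\xi pe^{\gamma_E}/2)$ we get

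$$
\ln\chi=-S(\ell)+i\alpha_sG_-,\qquad
S(\ell)=\frac2\pi\int_0^\ell d\ell'\,\alpha_s(pe^{-\ell'})\,(C\ell'+G_+). \tag{5.5}
$$

Inserting $\alpha_s(pe^{-\ell})=\alpha_s(p)(1+a_s\beta_0\ell/2+\dots)$ gives Eq. (3.6). For $\ell<0$ we can set $\chi=1$, which changes only nonlogarithmic terms.

To our accuracy the integrand of Eq. (2.12), for $\ell>0$, is

$$
{\rm Im}\left[e^{-i\xi\Delta}\chi\right]=e^{-S(\ell)}\left[-\sin\xi\Delta+\alpha_sG_-\cos\xi\Delta\right].
$$

Put $x=\xi|\Delta|$, so that $\ell=L+\ln(xe^{\gamma_E})$. We have

$$
\int_0^\infty\frac{dx}{x}\sin x=\frac\pi2,\qquad
\int_0^\infty\frac{dx}{x}\sin x\,\ln(xe^{\gamma_E})=0 .
$$

The sine integral therefore turns $\ell^m$ into $\frac\pi2\,{\rm sgn}(\Delta)\,[L^m+O(L^{m-2})]$. The cosine integral turns $\ell^m$ into $\int_0^L\ell^m\,d\ell+O(L^m)$. Applying these rules term by term gives Eq. (3.5) with the stated error.

### C. Bounds on the vetoed BFKL ladder

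*Path representation.* Eq. (2.13) can be rewritten as

$$
(K\mathcal F)(\vec k)=\int d\nu(\vec q)\left[\mathcal F(\vec k-\vec q)-\mathcal F(\vec k)\right]-\mathcal F(\vec k)\ln k^2,\qquad
d\nu=\theta(1-q)\frac{d^2q}{\pi q^2}. \tag{5.6}
$$

The first term generates a random walk with Poisson jumps of intensity $\nu$. By the Feynman–Kac formula, $U_\tau$ is the average over this walk with weight $\exp[-\int d\tau'\ln k^2(\tau')]$. In particular, $U_\tau$ is positive.

*Upper bound.* Let $\vec e=\vec Q/Q$ and $\Phi=e^{\lambda\vec e\cdot\vec k}\mathcal F\ge0$. Then

$$
\partial_\tau\Phi=(K+M)\Phi,
$$

where $M$ is convolution with the finite signed measure $(e^{\lambda\vec e\cdot\vec q}-1)\,d\nu$.

The symmetric part of $M$ is convolution with $[\cosh(\lambda\vec e\cdot\vec q)-1]\,d\nu$. This is a positive measure of mass $\psi(\lambda)$, so

$$
\langle\Phi,M\Phi\rangle\le\psi(\lambda)\|\Phi\|^2 .
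$$

The full BFKL kernel is self-adjoint on $L^2(d^2k)$, and its spectrum is bounded above by $4\ln2$ [16]. It exceeds $K$ by a positive integral kernel. For $\Phi\ge0$ this gives

$$
\langle\Phi,K\Phi\rangle\le4\ln2\,\|\Phi\|^2 .
$$

Over any interval $\tau'$, the norm $\|\Phi\|$ therefore grows at most by the factor $e^{\tau'(4\ln2+\psi)}$.

Now multiply $N$ by $e^{\lambda u}$ and use

$$
\vec Q=\vec k+(\vec k'-\vec k+\vec p_1)+(\vec p_2-\vec k').
$$

Each of the three factors in Eq. (2.14) receives its own exponential weight. Translations and reflections preserve the norm, and each weighted input has norm at most $e^{\lambda k_0}\|\mathcal F_0\|$. The Cauchy–Schwarz inequality gives

$$
e^{\lambda u}N\le\|\mathcal F_0\|^2\,e^{2\lambda k_0+\tau[4\ln2+\psi(\lambda)]}. \tag{5.7}
$$

Optimizing over $\lambda$ gives Eq. (3.10).

The maximum defining $\Omega(u)$ is attained at

$$
u=\tau\psi'(\lambda)=\frac{2\tau\,[I_0(\lambda)-1]}{\lambda}\simeq\tau\sqrt{\frac2\pi}\,\frac{e^\lambda}{\lambda^{3/2}}. \tag{5.8}
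$$

It follows that

$$
\lambda=\ln\frac u\tau+\frac32\ln\ln u+\frac12\ln\frac\pi2+o(1),\qquad \tau\psi(\lambda)=u\,[1+o(1)].
$$

Thus $-\Omega(u)$ equals the right-hand side of Eq. (3.11). Integrating Eq. (5.7) over $Q>u$ at this fixed $\lambda$, with $1/p_1^2\le1$, gives

$$
\ln T\le-\Omega(u)+O(\ln u).
$$

*Lower bound.* We use Cramér's exponential change of measure. For unweighted walks with bounded jumps the leading $u\ln u$ behaviour is classical [23]. Here the weight must be controlled as well.

Since $U_\tau$ is symmetric, the ladder can be generated from both hadrons towards jet 1. Then $\vec Q$ is the sum of the two input momenta and $\vec Z=\sum\vec q_i$, where the jumps cover the total interval $\tau$.

Let $\Lambda=\sum q_i$. All ladder momenta, and $p_1$, are at most $1+2k_0+\Lambda$. The weight of a path, including the factor $1/p_1^2$, is therefore at least

$$
(1+2k_0+\Lambda)^{-2-2\tau}. \tag{5.9}
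$$

Fix a unit vector $\vec e$, set $v=u+3\sqrt u$, and choose $\lambda$ from $\tau\psi'(\lambda)=v$. Replace $d\nu$ by $e^{\lambda\vec e\cdot\vec q}d\nu$. The original probability equals the new one multiplied by $e^{\tau\psi-\lambda\vec e\cdot\vec Z}$. In the new measure,

$$
\langle\vec Z\rangle=v\,\vec e,\qquad
\langle\Lambda\rangle=V\equiv2\tau\int_0^1dq\,I_0(\lambda q),\qquad
\langle|\vec Z-v\vec e\,|^2\rangle\le V .
$$

The last inequality uses $q^2\le q$. Since $v=2\tau\int_0^1dq\,I_1(\lambda q)$, we have $V/v\to1$.

By the Chebyshev and Markov inequalities, the event

$$
|\vec Z-v\vec e\,|\le2\sqrt V,\qquad \Lambda\le4V
$$

has new probability at least $1/2$. For large $u$ it implies $Q>u$. With Eq. (5.9),

$$
T(u)\ge{\rm const}\cdot u^{-2-2\tau}\exp\left[-\Omega(v)-2\lambda\sqrt V\right].
$$

Because $\Omega'=\lambda=O(\ln u)$, the exponent is $-\Omega(u)+O(\sqrt u\ln u)$. Together with the upper bound, this proves Eq. (3.11).

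*No veto.* The standard kernel adds positive jumps with $q>1$ to Eq. (5.6). Keep only the paths with exactly one such jump, in the range $2u<q<4u$. This gives a factor $\tau\ln4$.

The remaining jumps have mean total length $2\tau$, so their total length is below $4\tau$ with probability at least $1/2$. For large $u$ these paths have $Q>u$, and Eq. (5.9) gives $T\ge{\rm const}\cdot u^{-2-2\tau}$.
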